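\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\II}{\mathbf{II}}
\newcommand{\III}{\mathbf{III}}
\newcommand{\IV}{\mathbf{IV}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[A Short Proof of the Graham Type Theorem]{A Short Proof of the Graham Type Theorem on Classical Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Li extended Graham's rigidity theorem from the unit ball to the classical domains of Type I, of Type II, and of Type III with even $n$: an invariant harmonic function with enough derivatives on the closure is pluriharmonic. We give a short proof of their theorem under the same smoothness assumptions. The three types are handled together, and Graham's theorem is obtained as a special case. Starting from the Poisson formula, we need only Schur's lemma and one elementary integral.
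\end{abstract}
\keywords{Invariant harmonic, pluriharmonic, classical domains, Poisson--Szeg\H{o} kernel}
\subjclass[2020]{Primary 32A50; Secondary 32M15, 31C10}
\maketitle

\section{Introduction}

\noindent Let $\Delta_g$ be the Laplace--Beltrami operator of the Bergman metric $g$ of a bounded domain $D$. A solution of $\Delta_g u=0$ is called \emph{invariant harmonic}. Every pluriharmonic function is a solution, because $g$ is K\"ahler. The operator degenerates at $\partial D$, so a solution need not be as smooth as its boundary values. The model case is the unit ball $B_n\subset\C^n$, where smooth data usually produce a term of the form $(1-|z|^2)^n\log(1-|z|^2)$. Graham \cite{Graham} determined when this term is absent.

\begin{theorem}[Graham]\label{graham}
An invariant harmonic function on $B_n$ which belongs to $C^n(\overline{B_n})$ is pluriharmonic.
\end{theorem}

Related results were obtained by Graham and Lee \cite{GL} on strictly pseudoconvex domains and by Li and Simon \cite{LS} on the polydisc. Bonami, Buraczewski, Damek, Hulanicki and Jaming \cite{BBDHJ} treated bounded Hua-harmonic functions on tube domains. Chen and Li \cite{ChenLi} proved Theorem \ref{main} below for three families of classical domains, and Xiao \cite{Xiao} studied pluriharmonicity along the boundaries of such domains. Recently Chen and Liu \cite{ChenLiu} covered all irreducible bounded symmetric domains, with less smoothness in the non-tube case, as part of a classification for Poisson transforms on line bundles. Our aim is a short and elementary proof of the theorem of Chen and Li.

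Let $Z$ be the space of complex $m\times n$ matrices with $m\le n$, of symmetric $n\times n$ matrices, or of skew-symmetric $n\times n$ matrices with $n$ even. In the last two cases put $m=n$. The domain
\[
D=\{z\in Z: I_m-zz^*>0\}
\]
is denoted by $\I(m,n)$, $\II(n)$ or $\III(n)$, respectively. We attach to it two numbers $\kappa,\epsilon$, an action of $U\in U(n)$ on $Z$, and a set $M\subset\partial D$. In the table, $a\in\C^m$ and $\lambda\in\C^n$ run over unit row vectors.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|l|l}
D&\kappa&\epsilon&\text{action}&M\\ \hline
\I(m,n)&n&1&z\mapsto zU&\{a^t\lambda\}\\
\II(n)&(n+1)/2&1&z\mapsto U^tzU&\{\lambda^t\lambda\}\\
\III(n)&n-1&1/2&z\mapsto U^tzU&\{a^t\lambda-\lambda^ta:\ a\perp\lambda\}
\end{array}
\]
The action preserves $D$, $M$ and the inner product $\langle z,w\rangle=\epsilon\tr(zw^*)$, for which the elements of $M$ have length one. It is transitive on the \v{S}ilov boundary $S=\{w\in Z:ww^*=I_m\}$, and we write $\sigma$ for the invariant probability measure on $S$.

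As in \cite{ChenLi}, the starting point is the classical Poisson formula \cite{Hua,Koranyi}: if $u\in C(\overline D)$ is invariant harmonic in $D$, then
\begin{equation}\label{poisson}
u(z)=\int_S P(z,w)u(w)\,d\sigma(w),\qquad
P(z,w)=\left(\frac{\det(I_m-zz^*)}{|\det(I_m-zw^*)|^2}\right)^{\epsilon\kappa}.
\end{equation}
No smoothness at the boundary is involved here. Indeed, by Furstenberg's theorem \cite{Fur} a bounded solution has mean $u(0)$ on each orbit of the isotropy group of $0$. Letting the orbit tend to $S$ gives \eqref{poisson} at $z=0$, and automorphisms carry it to the other points.

The result to be proved is the following.

\begin{theorem}[Chen--Li]\label{main}
An invariant harmonic function $u$ on $D$ is pluriharmonic in each of these cases:
\begin{enumerate}
\item[(i)] $D=\I(m,n)$ and $u\in C^n(\overline D)$;
\item[(ii)] $D=\II(n)$, $n$ is odd and $u\in C^{(n+1)/2}(\overline D)$;
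\item[(iii)] $D=\II(n)$, $n=2k$ and $u\in C^{k,\alpha}(\overline D)$ for some $\alpha>1/2$;
\item[(iv)] $D=\III(n)$, $n$ is even and $u\in C^{n-1}(\overline D)$.
\end{enumerate}
\end{theorem}

Thus the hypothesis is $C^\kappa$ when $\kappa$ is an integer, and slightly more than $C^\kappa$ otherwise. We deduce the theorem from one identity. By a Hermitian form we mean a real-valued function $Q(z)=\sum q_{ij}z_i\bar z_j$ of linear coordinates on $Z$.

\begin{theorem}\label{key}
Let $X\subset M$ be an orbit of $U(n)$, with invariant probability measure $d\xi$, and let $Q$ be a Hermitian form on $Z$. For every invariant harmonic $u\in C(\overline D)$ there are constants $A$ and $B$ such that
\begin{equation}\label{identity}
\int_X Q(\xi)\,u(t\xi)\,d\xi=A+B\,\Psi(t^{-2}-1),\qquad 0<t<1,
\end{equation}
where
\[
\Psi(y)=\int_0^1\frac{v^\kappa}{v+y}\,dv .
\]
\end{theorem}

The function $\Psi$ is less smooth at $y=0$ than Theorem \ref{main} requires $u$ to be. Hence $B=0$ and the left side of \eqref{identity} is constant. If $Q$ is the complex Hessian of $u$ at the origin, the coefficient of $t^2$ on that side is $\int_XQ^2\,d\xi$, so the Hessian vanishes on $X$.

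\begin{remark}
The proof in \cite{ChenLi} first derives the Hua systems on $\II(n)$ and $\III(n)$. It then proves an analogue of Theorem \ref{graham} for a new operator on the ball, using spherical harmonics and hypergeometric functions. Finally it reduces each type separately to that analogue or to Theorem \ref{graham}. The more general argument of \cite{ChenLiu} works with Jordan triples, projections onto $K$-types and the Faraut--Kor\'anyi expansion. None of these tools is needed below.

Several ideas are borrowed. The use of a singular radial factor to force a coefficient to vanish is Graham's. On the ball, $\Psi(t^{-2}-1)$ is a multiple of Folland's radial factor of bidegree $(1,1)$ \cite{Folland}. The reduction to the Hessian at the origin, and its recovery from directions in $M$, follow \cite{ChenLi}. Poisson transforms are restricted to the discs through points of $M$ in \cite{ChenLiu}. Lemma \ref{schur} is an argument of Funk--Hecke type, and the moments $\mu_p$ in Lemma \ref{integrals} are a special case of the norm formula in \cite{FK}. Our contribution is to combine these in the single identity \eqref{identity} and to derive it directly.
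\end{remark}

Section 2 contains two facts about the kernel. Theorem \ref{key} is proved in Section 3 and Theorem \ref{main} in Section 4. Section 5, which is not needed for the main proof, recovers the results of Chen and Liu for $\I(m,n)$ and $\IV(n)$.

\section{The Poisson--Szeg\H{o} Kernel on Minimal Discs}

\noindent Along the directions in $M$, the kernel looks like that of a ball of dimension $\kappa$.

\begin{lemma}\label{kernel}
If $\xi\in M$, $w\in S$ and $|\tau|<1$, then $|\langle\xi,w\rangle|\le1$ and
\begin{equation}\label{disc}
P(\tau\xi,w)=\frac{(1-|\tau|^2)^\kappa}{|1-\tau\langle\xi,w\rangle|^{2\kappa}}.
\end{equation}
\end{lemma}

\begin{proof}
For every $z\in Z$ we have
\[
\det(I_m-\tau\xi z^*)=(1-\tau\langle\xi,z\rangle)^{1/\epsilon}.
\]
For Types I and II this holds because $\xi$ has rank one. For Type III, the action of $U(n)$ reduces us to $\xi=e_1^te_2-e_2^te_1$. Then $\xi z^*$ vanishes below its second row, its upper left $2\times2$ block is $\bar z_{12}I_2$, and $\bar z_{12}=\langle\xi,z\rangle$.

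The choices $z=\tau\xi$ and $z=w$ give \eqref{disc}. Since $\xi$ and $w$ have operator norm one, $\det(I_m-\tau\xi w^*)\ne0$ for all $|\tau|<1$. This gives $|\langle\xi,w\rangle|\le 1$.
\end{proof}

Fix an orbit $X\subset M$ and let $E$ be its complex linear span. For Type I, $X$ is the unit sphere of $E=\{a^t\lambda:\lambda\in\C^n\}$, with $a$ fixed. For Types II and III, $X=M$ and $E=Z$. The scalar matrices in $U(n)$ show that $X$ and $d\xi$ are invariant under $\xi\mapsto e^{i\theta}\xi$. For $w\in S$, we write $\ell$ for the functional $\langle\,\cdot\,,w\rangle$ on $E$.

\begin{lemma}\label{schur}
Given $w\in S$ and a Hermitian form $Q$, there are constants $\beta,\gamma$ such that
\[
\int_XQ(\xi)P(t\xi,w)\,d\xi=\int_X\bigl(\beta+\gamma|\ell(\xi)|^2\bigr)P(t\xi,w)\,d\xi,\qquad 0<t<1.
\]
\end{lemma}

\begin{proof}
Let $L\subset U(n)$ be the stabilizer of $\ell$. By \eqref{disc}, the measure $P(t\xi,w)\,d\xi$ is $L$-invariant. So we may replace $Q|_E$ by its average over $L$.

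The space $E$ is the orthogonal sum of $\ker\ell$ and a line on which $L$ acts trivially. After moving $w$ by $U(n)$, the action on $\ker\ell$ is as follows.
\begin{itemize}
\item Type I: $\ell(a^t\lambda)=\lambda(\bar aw)^*$ with $\bar aw$ a unit vector, and $L=U(n-1)$ acts on $\C^{n-1}$.
\item Type II: $w=I_n$, and $L=O(n)$ acts on the traceless symmetric matrices.
\item Type III: $w$ is the standard symplectic matrix, and the compact symplectic group $L=Sp(n/2)$ acts on the skew-symmetric matrices orthogonal to $w$.
\end{itemize}
Each of these standard complex representations is either zero, or irreducible and nontrivial \cite[Chapters V and VI]{Weyl}. By Schur's lemma, an $L$-invariant Hermitian form on $E$ therefore equals $\beta\langle z,z\rangle+\gamma|\ell(z)|^2$. Finally, $\langle\xi,\xi\rangle=1$ on $X$.
\end{proof}

\section{Proof of Theorem \ref{key}}

\noindent Lemma \ref{schur} leaves two integrals to compute. The first is known in advance, and it determines the second.

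\begin{lemma}\label{integrals}
For $w\in S$, $0<t<1$ and $y=t^{-2}-1$,
\begin{gather}
\int_XP(t\xi,w)\,d\xi=1,\label{first}\\
\int_X\bigl(1-|\ell(\xi)|^2\bigr)P(t\xi,w)\,d\xi=(\kappa-1)\Bigl(\frac1\kappa-\Psi(y)\Bigr).\label{second}
\end{gather}
\end{lemma}

\begin{proof}
The integral in \eqref{first} does not depend on $w$, since $U(n)$ is transitive on $S$. Its mean over $S$ is $1$, by \eqref{poisson} with $u=1$. This proves \eqref{first}.

Put $s=t^2$ and $\mu_p=\int_X|\ell|^{2p}\,d\xi$. Write $(1-x)^{-\kappa}=\sum_{p\ge0}c_px^p$, so that $c_{p+1}/c_p=(\kappa+p)/(p+1)$. Expand \eqref{disc} in powers of $\ell$ and $\bar\ell$. By circular symmetry, only the terms with equal exponents contribute, and
\begin{equation}\label{series}
\int_X|\ell(\xi)|^{2j}P(t\xi,w)\,d\xi=(1-s)^\kappa\sum_{p\ge0}c_p^2\,\mu_{p+j}\,s^p,\qquad j=0,1.
\end{equation}
For $j=0$, comparison with \eqref{first} gives $\mu_p=1/c_p$. Hence
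\[
c_p^2(\mu_p-\mu_{p+1})=(\kappa-1)\frac{c_p}{\kappa+p}.
\]
By \eqref{series}, the left side of \eqref{second} is $\kappa-1$ times
\[
(1-s)^\kappa\sum_{p\ge0}\frac{c_ps^p}{\kappa+p}
=\int_0^1\left(\frac{(1-s)x}{1-sx}\right)^{\kappa}\frac{dx}{x}.
\]
Substitute $v=(1-s)x/(1-sx)$, that is, $1/x=s(v+y)/v$. The last integral becomes
\[
\int_0^1v^\kappa\Bigl(\frac1v-\frac1{v+y}\Bigr)dv=\frac1\kappa-\Psi(y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Lemmas \ref{schur} and \ref{integrals} give
\[
\int_XQ(\xi)P(t\xi,w)\,d\xi=A(w)+B(w)\Psi(t^{-2}-1),
\]
with $A(w)$ and $B(w)$ independent of $t$. Evaluating at two values of $t$ shows that they are continuous in $w$. Multiply by $u(w)$, integrate over $S$, and apply \eqref{poisson}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\noindent Let $k$ be the integer part of $\kappa$. Thus $\kappa-k=1/2$ in case (iii), and $\kappa=k$ in the other cases.

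\begin{lemma}\label{rough}
There is a constant $c>0$ such that
\[
|\Psi^{(k)}(y)-\Psi^{(k)}(2y)|\ge c\,y^{\kappa-k},\qquad 0<y\le1.
\]
\end{lemma}

\begin{proof}
The left side equals
\[
k!\int_0^1v^\kappa\left(\frac1{(v+y)^{k+1}}-\frac1{(v+2y)^{k+1}}\right)dv .
\]
The integrand is positive. Keep only the interval $0<v<y$ and put $v=yx$.
\end{proof}

\begin{lemma}\label{polar}
A Hermitian form $H$ which vanishes on $M$ is zero.
\end{lemma}

\begin{proof}
For arbitrary $x=(a,\lambda)\in\C^m\times\C^n$, let $\pi(x)$ be $a^t\lambda$, $\lambda^t\lambda$ or $a^t\lambda-\lambda^ta$, according to the type. The values of $\pi$ are scalar multiples of elements of $M$, and they span $Z$. Let $H(\cdot,\cdot)$ be the sesquilinear form associated with $H$. Then $H(\pi(x),\pi(x'))$ is a polynomial in $x$ and $\overline{x'}$ which vanishes for $x'=x$. Hence it vanishes identically, and $H=0$.
\end{proof}

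\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $u$ is real. Let
\[
H(z)=\sum_{i,j}\frac{\partial^2u}{\partial z_i\partial\bar z_j}(0)\,z_i\bar z_j ,
\]
and fix an orbit $X\subset M$. By Theorem \ref{key},
\[
\varphi(y):=\int_XH(\xi)\,u\bigl((1+y)^{-1/2}\xi\bigr)\,d\xi=A+B\Psi(y),\qquad y>0.
\]
Differentiation under the integral sign shows that $\varphi\in C^k([0,2])$, and that $\varphi\in C^{k,\alpha}([0,2])$ in case (iii). In all four cases, therefore,
\[
\varphi^{(k)}(y)-\varphi^{(k)}(2y)=o(y^{\kappa-k})\qquad\text{as }y\to0^+.
\]
Lemma \ref{rough} forces $B=0$. So $\int_XH(\xi)u(t\xi)\,d\xi$ does not depend on $t$.

Now expand $u$ to second order at the origin. The terms of bidegree $(1,0)$, $(0,1)$, $(2,0)$ and $(0,2)$ drop out by circular symmetry, which leaves
\[
\int_XH(\xi)u(t\xi)\,d\xi=u(0)\int_XH\,d\xi+t^2\int_XH^2\,d\xi+o(t^2)\qquad\text{as }t\to0^+.
\]
Thus $\int_XH^2\,d\xi=0$, and $H=0$ on $X$. As $X$ was arbitrary, Lemma \ref{polar} gives $H=0$.

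Every point of $D$ is $\phi(0)$ for some linear fractional automorphism $\phi$ of $D$, and $\phi$ is holomorphic near $\overline D$ \cite{Hua}. The function $u\circ\phi$ satisfies the same hypotheses as $u$, so its complex Hessian at $0$ is zero. Since $\phi'(0)$ is invertible, the complex Hessian of $u$ at $\phi(0)$ is zero as well. Hence $u$ is pluriharmonic.
\end{proof}

\section{Remarks on $\I(m,n)$ and $\IV(n)$}

\noindent Both statements in this section are contained in \cite{ChenLiu}, and we only supply short proofs. That paper also covers $\III(n)$ with odd $n$ and the exceptional domains, which we do not discuss.

\medskip
\noindent\textbf{Type I.} For $m<n$, the smoothness assumption can be lowered by passing to the balls that lie in the boundary. Restriction to such faces goes back to Hua \cite{Hua}; see also \cite{Xiao}.

\begin{corollary}
If $m<n$, an invariant harmonic function $u\in C^{n-m+1}(\overline{\I(m,n)})$ is pluriharmonic.
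\end{corollary}

\begin{proof}
Put $N=n-m+1\ge2$, and assume that $u$ is real with $u(0)=0$. The equation $\Delta_gu=0$ reads
\[
\sum_{i,j,p,q}(I_m-zz^*)_{ij}\,(I_n-z^t\bar z)_{pq}\,\frac{\partial^2u}{\partial z_{ip}\partial\bar z_{jq}}=0,
\]
and it holds on $\overline D$ by continuity. At the block matrices $\operatorname{diag}(I_{m-1},\lambda)$, $\lambda\in B_N$, it reduces to the invariant Laplace equation of $B_N$. By Theorem \ref{main}, $u$ is pluriharmonic on this ball. The same is true of $u(U_1zU_2)$ for unitary $U_1,U_2$.

Fix all rows of $w\in S$ except the $j$-th. That row is then uniformly distributed on a sphere $\Sigma$ which bounds one of these balls. So $u$ has the same mean on each circle $\{e^{i\theta}\eta\}$ in $\Sigma$. The function $|w_{j1}|^2$ is constant on these circles, and its mean over $\Sigma$ is $\bigl(1-\sum_{i\ne j}|w_{i1}|^2\bigr)/N$. Since $\int_Su\,d\sigma=0$, the numbers $A_j=\int_Su\,|w_{j1}|^2\,d\sigma$ satisfy
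\[
NA_j+\sum_{i\ne j}A_i=0,\qquad 1\le j\le m.
\]
The matrix of this system is positive definite, so $A_1=0$. By \eqref{poisson} and \eqref{disc}, the complex Hessian $H$ of $u$ at $0$ satisfies $H(e_1^te_1)=n^2A_1=0$. Applying this to $u(U_1zU_2)$ gives $H=0$ on $M$, and we finish as in Section 4.
\end{proof}

\noindent\textbf{Type IV.} For row vectors in $\C^n$, put $h(z,w)=1-2zw^*+zz^t\,\overline{ww^t}$. Then $\IV(n)=\{z:h(z,z)>0,\ |zz^t|<1\}$.

\begin{corollary}
Let $n\ge3$ and let $u$ be invariant harmonic on $D=\IV(n)$. Suppose that $n=2k$ and $u\in C^k(\overline D)$, or that $n=2k+1$ and $u\in C^{k,\alpha}(\overline D)$ with $\alpha>1/2$. Then $u$ is pluriharmonic.
\end{corollary}

\begin{proof}
Here the Poisson formula holds with $S=\{e^{i\theta}x:x\in\mathbb R^n,\ |x|=1\}$, $P(z,w)=h(z,z)^\kappa|h(z,w)|^{-2\kappa}$ and $\kappa=n/2$, and the automorphisms again extend holomorphically past $\overline D$ \cite{Hua}. Take $\langle z,w\rangle=2zw^*$ and
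\[
X=M=\{\xi:\xi\xi^t=0,\ \langle\xi,\xi\rangle=1\},
\]
and replace $U(n)$ by $U(1)\times O(n)$.

Lemma \ref{kernel} follows from $h(\tau\xi,w)=1-\tau\langle\xi,w\rangle$. In Lemma \ref{schur}, the group $O(n-1)$ acts irreducibly on $\ker\ell\cong\C^{n-1}$. In Lemma \ref{polar}, use $\pi(x)=(1-xx^t,\ i(1+xx^t),\ 2x)$ for $x\in\C^{n-2}$. The rest of the proof is unchanged.
\end{proof}

For $n=2$, Lemma \ref{polar} fails, since the form $|z_1|^2-|z_2|^2$ vanishes on $M$. This form is exactly the counterexample on $\IV(2)$ given in \cite{ChenLi}.

\end{document}
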